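# Power-law distributions without tuning in self-segregation reaction–diffusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patchy vegetation often displays power-law distributions of cluster sizes. De Kemmeter *et al.* observed such a law numerically in a model coupling Allee growth to self-segregation, by bringing the initial density close to a fitted critical value. We determine the final pattern of this model rigorously when the initial noise $\varepsilon$ is weak. For an open set of parameters, with nothing tuned, the population freezes into checkerboard domains. On the length scale $\sqrt{\log(1/\varepsilon)/2}$ these converge to the nodal domains of the Bargmann–Fock field, a critical percolation model. In the limit, the density of domains enclosing an area at least $s$ is $s^{-1+o(1)}$. When the density declines slowly, segregation occurs at an explicit value below the linear threshold. Near the Allee threshold, nearest-neighbor clusters obey the same limit law, with an exponential cutoff on one side and an infinite cluster on the other.

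**Introduction.**— Vegetation in dry regions often forms irregular patches whose sizes follow a power law [1,2]. Such a law may mean that a parameter happens to lie near a transition, or that the dynamics reaches a critical state by itself, as in self-organized criticality (SOC) [3,4].

De Kemmeter, Byrne, Dunne, Carletti and Asllani [5] proposed a deterministic mechanism of the second kind, building on a model for networks [6]. A related one-dimensional lattice model is studied in [7]. Their analytical result is a density $\beta_c$ below which uniform states are unstable to transport. Their power law, with cumulative exponent $\alpha\approx0.9$ and an exponential cutoff, is a numerical fit. The cutoff disappears only at one special initial density. To our knowledge, no power law has been proved for this model.

Here we prove one, identify the limit law of the whole pattern, and show that no tuning is needed. The idea that an instability turns weak noise into a smooth Gaussian field is not ours. It underlies the theory of Ohta, Jasnow and Kawasaki [8], and Hairer, Lê and Rosati [9] proved it for the Allen–Cahn equation, whose fronts then keep moving by curvature. Critical percolation statistics after a quench were found in [10]. What is new here is the treatment of a degenerate forward–backward equation, the proof that its pattern freezes forever, and a sublattice symmetry that makes the frozen pattern critical. All proofs are in the Supplemental Material (SM).

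**Lattice model and weak-noise limit.**— The continuum equation of [5] is backward parabolic below $\beta_c$, so we use the lattice equation from which it is derived there. For $x\in\mathbb Z^2$,

$$\dot\rho_x=rf(\rho_x)+\frac D4\sum_{y\sim x}\rho_x\rho_y\,[h(\rho_x)-h(\rho_y)],\tag{1}$$

where $f(\rho)=\rho(1-\rho)(\rho-A)$ and $h(\rho)=\rho^{a-1}(1-\rho)$, with $a>1$, $0<A<1$, $r\ge0$ and $D>0$. The function $h$ is maximal at $\beta_c=(a-1)/a$. A site *dies* if $\rho_x(t)\to0$, and *survives* otherwise.

Uniform solutions obey $\dot\beta=rf(\beta)$. A perturbation $w=\rho-\beta(t)$ satisfies

$$\dot w=rf'(\beta)w-\tfrac D4\varphi(\beta)\Delta w+\mathcal N(w),\qquad \varphi(\beta)=a\beta^a(\beta_c-\beta),\tag{2}$$

where $\Delta w_x=\sum_{y\sim x}(w_y-w_x)$ and $\mathcal N$ is of second order. Below $\beta_c$ the fastest mode is the checkerboard $(-1)^{x_1+x_2}$. Above $\beta_c$ it is the constant.

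The initial noise is $\varepsilon\xi_x$, where the $\xi_x$ are independent, identically distributed and bounded, with mean 0 and variance 1. We put $T=\log(1/\varepsilon)$.

The limit is described by the Bargmann–Fock field $\Phi$, the centered Gaussian field on $\mathbb R^2$ with covariance $e^{-|z-z'|^2/2}$. The set $\{\Phi+b>0\}$ has a percolation transition at $b=0$ [11–13]. For $b\le0$, let $\mathcal D$ be its component containing the origin, and let $\mathcal D^\bullet$ be $\mathcal D$ with its holes filled. The numbers per unit area of components with area, respectively enclosed area, at least $s$ are

$$N_b(s)=\mathbb E\big[|\mathcal D|^{-1};\,|\mathcal D|\ge s\big],\qquad M_b(s)=\mathbb E\big[|\mathcal D|^{-1};\,|\mathcal D^\bullet|\ge s\big].$$

Given a length $\ell\to\infty$ and signs $\chi_x=\pm1$, we say that *the pattern converges* if the following holds. Along every sequence $\varepsilon\to0$ the noise can be coupled with $\Phi$ so that, almost surely, for every compact $K\subset\{\Phi+b\neq0\}$, all small $\varepsilon$ and all sites $x\in\ell K$,

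$$x\text{ survives}\iff\chi_x\big(\Phi(x/\ell)+b\big)>0.\tag{3}$$

We group survivors in two ways. A *cluster* is connected by nearest-neighbor steps, as in [5], and we set $\nu=1$. A *domain* is connected by diagonal steps, and we set $\nu=2$ because a checkerboard fills half of its area. The size of either is $\nu$ times its number of sites. Its enclosed area is that of the union of its closed unit cells, with holes filled.

Let $C_0$ be the cluster or domain of the origin. The number per site of those with size at least $s\ell^2$ is $n_\varepsilon(s)=\mathbb E[|C_0|^{-1};\,\nu|C_0|\ge s\ell^2]$. Likewise, $m_\varepsilon(s,u)$ counts those with enclosed area at least $s\ell^2$ and size at least $u\ell^2$. We say that *the sizes converge* if, apart from countably many $s,u>0$,

$$\lim_{\varepsilon\to0}\ell^2n_\varepsilon(s)=\nu N_b(s),\qquad \lim_{u\to0}\lim_{\varepsilon\to0}\ell^2m_\varepsilon(s,u)=\nu M_b(s).\tag{4}$$

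**Self-segregation as a route to criticality without tuning.**— We first take the slow–fast regime of [5]. Fix $a$, $A$, $D$ and $\beta_0\in(0,1)$, let $r$ depend on $\varepsilon$, and start from $\rho_x(0)=\beta_0+\varepsilon\xi_x$. We consider two cases.

**(a)** $rT\to0$, which includes $r=0$. Put $\beta_*=\beta_0$.

**(b)** $rT/D\to\theta\in(0,\infty)$ and $\beta_0<A$, so that the density declines. Let $\beta_*\in(0,\beta_0)$ solve

$$I(\beta_*)=\theta,\qquad I(\beta)=\int_\beta^{\beta_0}\frac{2\varphi(v)}{|f(v)|}\,dv.\tag{5}$$

If $\beta_0>\beta_c$, assume also that $|I(\beta_c)|<\theta$.

**Theorem 1.** *In either case, suppose that $\beta_*<\min(\beta_c,1/2)$, and that $2\beta_*>A$ unless $r=0$. Then the pattern and the domain sizes converge, with*

$$\chi_x=(-1)^{x_1+x_2},\qquad b=0,\qquad \ell^2=\tfrac12\log(1/\varepsilon).$$

*In particular, the fraction of survivors tends to $1/2$. Moreover, $\sup_x|\rho_x(t)-\beta(t)|\to0$ uniformly up to a time $t_1$ with $\beta(t_1)\to\beta_*$.*

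The conditions on $a,A,\beta_0,\theta$ are strict inequalities, yet the limit is always at the critical level $b=0$. The reason is that $b$ measures the projection of the mean initial density on the growing mode. A uniform density has no checkerboard component, and a unit translation exchanges the two checkerboards. Neither the limit law nor $\ell$ depends on any model parameter.

For $a=2$ and $A=1/6$, case (a) covers every $\beta_0\in(1/12,1/2)$. Case (b) is the SOC scenario of [5], in which all sites start below the Allee threshold. The theorem proves that half of them are rescued. The checkerboard forms within a time $O(\log T)$ after $t_1$, hence at density $\beta_*$ rather than $\beta_c$. This is a delayed loss of stability in the sense of [14]. For $a=2$,

$$I(\beta)=-4(\beta_0-\beta)+\frac2{1-A}\log\frac{1-\beta}{1-\beta_0}+\frac{2A(1-2A)}{1-A}\log\frac{A-\beta}{A-\beta_0}.$$

With $A=0.6$ and $\beta_0=0.55$, for instance, the theorem applies for $0.090<\theta<0.134$.

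**Percolation at the Allee threshold.**— In Theorem 1 a typical survivor has no surviving nearest neighbor. Large nearest-neighbor clusters arise instead from the constant mode, which is unstable at density $A$. Define

$$A_*(a)=\frac{\int_{\beta_c}^1(1-\rho)|h'(\rho)|\,d\rho}{\int_{\beta_c}^1\rho^{-1}(1-\rho)|h'(\rho)|\,d\rho}\in(\beta_c,1).$$

For $a=2$ this equals $1/(18-24\log2)\approx0.733$. The next theorem therefore covers the values $a=2$, $A=0.6$, $r=1/6$, $D=10$ of Fig. 1 in [5].

**Theorem 2.** *Fix any $r,D>0$, $A\in(\beta_c,A_*)$ and $b\in\mathbb R$, and let*

$$\ell^2=\frac{D|\varphi(A)|}{rA(1-A)}\,T,\qquad \rho_x(0)=A+\frac{b\,\varepsilon}{\sqrt{2\pi}\,\ell}+\varepsilon\xi_x.$$

*(i) The pattern converges with $\chi\equiv1$. If $b\le0$, the cluster sizes converge.*

*(ii) If $b<0$, there are $c,C,\varepsilon_0>0$ such that $\mathbb P(|C_0|\ge s\ell^2)\le Ce^{-cs}$ for all $s>0$ and $\varepsilon<\varepsilon_0$.*

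*(iii) If $b>0$, then for all small $\varepsilon$ there is almost surely an infinite cluster.*

Statements (ii) and (iii) hold at fixed noise. Statement (i) gives a data collapse in the single variable $b$.

**Power-law distribution of sizes.**— Both theorems lead to the functions $N_b$ and $M_b$, whose tails are as follows.

**Theorem 3.** *There are $c,C>0$ such that, as $s\to\infty$,*

$$c\,s^{-1}\le M_0(s)\le s^{-1+o(1)},\qquad s^{-C}\le N_0(s)\le s^{-1-c}.\tag{6}$$

*Moreover, $\limsup_{s\to\infty}\log N_0(s)/\log s\ge-6/5$. For $b<0$ one has $M_b(s)\ge c/s$ whenever $1\le s\le c/b^2$.*

Enclosed areas thus follow Zipf's law with exponent exactly 1, the value found for critical percolation by Cardy and Ziff [15]. If $N_0(s)=s^{-\alpha+o(1)}$, then

$$1<\alpha\le6/5.$$

This interval contains the value $96/91$ expected from percolation universality [16], which we do not prove.

It excludes $0.9$, and a general sum rule points the same way. In any stationary pattern, the densities of finite clusters with at least $j$ sites, summed over $j$, give the fraction of sites in finite clusters. An exponent $\alpha\le1$ therefore cannot persist as the cutoff diverges, unless the density of clusters vanishes.

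**Conclusions.**— Self-segregation produces a critical pattern over an open range of parameters. A lattice symmetry selects the critical level, and nearly empty sites block transport and preserve the result. Near the Allee threshold the same limit law appears through a tuned transition with an exponential cutoff.

The power laws are weak-noise statements, with $\varepsilon\to0$ taken before $s\to\infty$, and $\ell$ grows slowly. They do not cover the particular nearest-neighbor transition fitted in Fig. 2 of [5], where the noise is comparable to $\beta_c-\beta_0$. That regime remains open.

# Supplemental material

Constants $c,C>0$ may change from line to line and do not depend on $\varepsilon$ or on the realization of the noise. We write $\|\cdot\|$ for the supremum norm and $B_R=[-R,R]^2$.

Since $g(\rho)=\rho h(\rho)$ is $C^1$ on $[0,1]$, the right side of (1) is Lipschitz on $[0,1]^{\mathbb Z^2}$. It vanishes when $\rho_x=0$ and is nonpositive when $\rho_x=1$. Hence (1) has a unique global solution in this set.

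We use the following known facts about $\Phi$. Let $\pi(R)$ be the probability that $\{\Phi>0\}$ connects $B_1$ to $\partial B_R$.

- **(G1)** The probability that $\{\Phi>0\}$ crosses a rectangle of fixed shape stays in $[c,1-c]$ at all large scales, and $\pi(R)\le CR^{-c}$ [11,13].
- **(G2)** For $b>0$, the probability that $\{\Phi+b>0\}$ crosses such a rectangle tends to 1 with the scale [12,13].
- **(G3)** Increasing events are positively correlated [17]. Thus circuits in annuli of fixed shape have probability at least $c$ for $b=0$, and probability tending to 1 for $b>0$.
- **(G4)** $\liminf_{R\to\infty}[-\log\pi(R)/\log R]\le1/3$ [18].
- **(G5)** For fixed $b$, almost surely $\nabla\Phi\ne0$ on $\{\Phi+b=0\}$. The number of zeros of $\Phi$ on a unit segment has all moments [19].

## A. Irreversible local configurations

The three lemmas below hold whatever the rest of the lattice does.

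**Lemma 1.** *Let $r>0$ and $\eta_r=\min\{A/2,\,(rA/(8D))^{1/(a-1)}\}$. Once $\rho_y\le\eta_r$, one has $\dot\rho_y\le-(rA/8)\rho_y$ forever.*

*Proof.* For $\rho_y\le\eta_r$, Eq. (1) gives $\dot\rho_y\le\rho_y(-rA/4+D\rho_y^{a-1})\le-(rA/8)\rho_y$. ∎

**Lemma 2.** *Let $u\in(0,1)$, with $u>A$ unless $r=0$. There is $\eta>0$ such that, for all small $r$, the following holds. If at some time $|\rho_x-u|\le\eta$ and $\rho_y\le\eta$ for the four neighbors $y$ of $x$, then $x$ survives and its neighbors die.*

*Proof.* Choose $\zeta>0$ such that $J=[u-3\zeta,u+3\zeta]$ lies in $(0,1)$, and in $(A,1)$ if $r>0$. Put $g_0=\min_Jg>0$. Take $\eta\le\min(\zeta,A/2)$ with $\eta^{a-1}\le g_0/8$ and $8\eta/g_0\le\zeta/2$. Measure time from the given instant.

While $\rho_x\in J$ and $\rho_y\le\eta$,

$$\dot\rho_y\le\rho_y\big[D\eta^{a-1}-\tfrac D4g(\rho_x)\big]\le-\tfrac18Dg_0\,\rho_y.$$

The transport term at $x$ is at most $\frac D4\sum_y\rho_y$ in absolute value, so its time integral is at most $8\eta/g_0\le\zeta/2$. The reaction moves $\rho_x$ by at most $rt$. Hence $\rho_x\in J$ until time $\zeta/r$. This settles the case $r=0$.

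If $r>0$, then at that time $\rho_y\le e_r:=\exp(-Dg_0\zeta/(8r))$, and $e_r\le\eta_r$ for small $r$. By Lemma 1 the neighbors die. The remaining transport at $x$ is at most $8De_r/(rA)$, which is below $\zeta/2$ for small $r$. Since $f\ge0$ above $A$, we get $\rho_x\ge u-2\zeta$ forever. ∎

**Lemma 3.** *Let $r,D>0$ and $\beta_c<A<A_*$. There are $\eta>0$ and a finite set $V\subset\mathbb Z^2$ such that $x$ survives if, at some time, $\rho\ge1-\eta$ on $x+V$.*

*Proof.* Put $H=h(\beta_c)$ and $q(\rho)=H-h(\max(\rho,\beta_c))$. For $\rho_x\ge\beta_c$ and any $\rho_y\in[0,1]$,

$$\rho_y[h(\rho_x)-h(\rho_y)]\ge\rho_x[q(\rho_y)-q(\rho_x)].$$

Indeed, for $\rho_y\ge\beta_c$ the difference of the two sides is $(\rho_y-\rho_x)(h(\rho_x)-h(\rho_y))\ge0$. For $\rho_y<\beta_c$ the left side is at least $\rho_y[h(\rho_x)-H]\ge\rho_x[h(\rho_x)-H]$.

Define the continuous function $\Gamma$ on $[0,H]$ by $\Gamma(q(\rho))=f(\rho)/\rho^2$ for $\rho\in[\beta_c,1]$. Then

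$$\dot\rho_x\ge\rho_x^2\big[r\,\Gamma(q(\rho_x))+\tfrac D4\Delta q(\rho)_x\big]\qquad\text{whenever }\rho_x\ge\beta_c.\tag{A1}$$

The condition $A<A_*$ says precisely that $\int_0^H\Gamma>0$. Choose $\sigma>0$ with $\int_0^H(\Gamma-\sigma)>0$.

We build a barrier by the classical variational method (cf. [20]). Minimize

$$\mathcal E(v)=\frac D8\sum_{\text{edges }xy}(v_x-v_y)^2-r\sum_x\int_0^{v_x}(\Gamma-\sigma)$$

over $v:\mathbb Z^2\to[0,H]$ vanishing outside $B_n$. The function $H\mathbf 1_{B_n}$ has energy at most $Cn-cn^2$, so for large $n$ a minimizer $v$ is nonzero. Where $v_x>0$, decreasing $v_x$ cannot lower the energy. Therefore

$$r\,\Gamma(v_x)+\tfrac D4\Delta v_x\ge r\sigma>0.\tag{A2}$$

Since $\Gamma(H)=0$, this forces $\max v<H$.

Translate $v$ so that $v_x>0$ at the given site, and let $x+V$ be its support. For small $\eta$ we initially have $q(\rho)>v$ on $x+V$. Suppose equality first occurs at a site $y\in x+V$. At that time $\rho_y>\beta_c$, and $q(\rho)\ge v$ on all of $\mathbb Z^2$ because $q\ge0$. Then (A1) and (A2) give $\dot\rho_y>0$, a contradiction. Hence $\rho_x>\beta_c$ forever. ∎

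## B. Linear stage and Gaussian limit

We treat both theorems together, each with its own $\chi$, $b$ and $\ell\asymp\sqrt T$. In Theorem 2 the uniform reference solution is $\beta\equiv A$. Let $P_\tau=e^{\tau\Delta}$, with kernel $p_\tau$, and let $U(t,s)$ be the propagator of the linear part of (2).

*Setting of Theorem 1.* Put $\Lambda(t)=2D\int_0^t\varphi(\beta)$ and $\gamma(t)=r\int_0^tf'(\beta)$. Then

$$U(t,s)=e^{\gamma(t)-\gamma(s)}e^{-(\Lambda(t)-\Lambda(s))\Delta/8}.$$

The identity $-\Delta=8+\chi\Delta\chi$ gives $e^{-\tau\Delta}=e^{8\tau}\chi P_\tau\chi$.

*Setting of Theorem 2.* Put $\Lambda(t)=rA(1-A)t$ and $\gamma=0$. Then

$$U(t,s)=e^{\Lambda(t)-\Lambda(s)}P_{D|\varphi(A)|(t-s)/4}.$$

In both settings define $t_1$ by $\Lambda(t_1)=T-3\log T$, that is, $\varepsilon e^{\Lambda(t_1)}=T^{-3}$.

In case (a), $\beta=\beta_0+o(1)$ for times of order $T$. In case (b), $\Lambda(t)=(D/r)I(\beta(t))$. Thus $\beta(t_1)\to\beta_*$ in both cases. In all settings $t_1=O(T)$ and $\gamma$ is bounded on $[0,t_1]$.

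On this interval $\Lambda$ either increases, or first decreases and then increases. The latter happens only in case (b) with $\beta_0>\beta_c$, where $|\min\Lambda|=(|I(\beta_c)|/\theta+o(1))T$. So for small $\varepsilon$ we always have $|\min\Lambda|\le\Lambda(t_1)$. Finally,

$$\|U(t,s)\|\le Ce^{(\Lambda(t)-\Lambda(s))_+},\qquad U(t_1,0)=e^{\gamma(t_1)+\Lambda(t_1)}\chi P_\tau\chi,\qquad 4\tau/\ell^2\to1.$$

Define

$$k_\varepsilon=\sqrt{2\pi}\,\ell\,p_\tau,\qquad Y_x=b+\sum_yk_\varepsilon(x-y)\chi_y\xi_y,\qquad m=\frac{e^{\gamma(t_1)}T^{-3}}{\sqrt{2\pi}\,\ell}\asymp T^{-7/2}.$$

Then $U(t_1,0)w(0)=m\chi Y$ and $\|Y\|\le C\ell$.

**Lemma 4.** *For small $\varepsilon$ and every realization of the noise, $\|w\|\le CT^{-3}$ on $[0,t_1]$, and $\|w(t_1)-m\chi Y\|\le CT^{-5}$.*

*Proof.* The linear term has norm at most $C_1\varepsilon e^{\Lambda(t)_+}$. Suppose $\|w(s)\|\le2C_1\varepsilon e^{\Lambda(s)_+}$ for all $s\le t$, where $t\le t_1$. By Duhamel's formula,

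$$\|w(t)-U(t,0)w(0)\|\le C\varepsilon^2\int_0^t e^{(\Lambda(t)-\Lambda(s))_++2\Lambda(s)_+}\,ds.$$

If $s>0$ and $\Lambda(s)\ge0$, the exponent equals $\Lambda(t)+\Lambda(s)$. If $\Lambda(s)<0$, it is at most $\Lambda(t)_++|\min\Lambda|$. Either way it is at most $\Lambda(t)_++\Lambda(t_1)$. The right side is therefore at most

$$Ct_1T^{-3}\varepsilon e^{\Lambda(t)_+}\le CT^{-2}\varepsilon e^{\Lambda(t)_+}.$$

This closes the bootstrap and gives both claims. ∎

**Lemma 5.** *The bilinear interpolation of $z\mapsto Y_{\ell z}$ converges in law to $\Phi+b$, locally uniformly. Moreover,*

$$k_\varepsilon(y)\le C\ell^{-1}e^{-|y|/\ell},\qquad \operatorname{Var}(Y_x-Y_y)\le C|x-y|^2/\ell^2.\tag{B1}$$

*Proof.* Let $X$ have law $p_{\tau/2}$. The semigroup property gives $p_\tau(y)\le2\|p_{\tau/2}\|\,\mathbb P(|X|\ge|y|/2)$. Since $\|p_{\tau/2}\|\le C\ell^{-2}$ and $\mathbb Ee^{2|X|/\ell}\le C$, the first bound follows.

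The covariance of $Y$ is $2\pi\ell^2p_{2\tau}(x-y)$. With $\omega(k)=4-2\cos k_1-2\cos k_2$,

$$p_{2\tau}(0)-p_{2\tau}(x)=\int_{[-\pi,\pi]^2}(1-\cos k\cdot x)\,e^{-2\tau\omega(k)}\frac{dk}{4\pi^2}\le\frac{C|x|^2}{\tau^2}.$$

This gives the second bound.

By the local central limit theorem, the rescaled covariance tends to $e^{-|z-z'|^2/2}$. Since $\|k_\varepsilon\|\to0$, Lindeberg's theorem gives convergence of the finite-dimensional laws. By Hoeffding's inequality the increments are sub-Gaussian with the variance bound (B1). Kolmogorov's criterion then gives tightness. ∎

## C. Nonlinear stage and convergence of the pattern

**Lemma 6.** *There is $\kappa\in(0,1/2)$ such that, for each $\delta>0$, all small $\varepsilon$ and every realization of the noise, the following holds. If*

$$|Y_x|\ge\delta\qquad\text{and}\qquad|Y_y-Y_x|\le\kappa|Y_x|\ \text{ for all }y\in x+B_{T^{1/4}},$$

*then $x$ survives if and only if $\chi_xY_x>0$.*

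*Proof.* Let $\varsigma$ be the sign of $Y_x$. Put $G=\gamma+\Lambda$ and

$$\mu(t)=m|Y_x|e^{G(t)-G(t_1)},\qquad\text{so that}\qquad c\delta T^{-7/2}\le\mu(t_1)\le CT^{-3}.$$

During a time $O(\log T)$ after $t_1$, the derivative $G'$ converges uniformly to a positive constant, namely $2D\varphi(\beta_*)$ or $rA(1-A)$. On this interval

$$\|U(t,s)\|=\mu(t)/\mu(s),\qquad U(t,s)\chi=\chi\,\mu(t)/\mu(s).$$

For a small constant $\delta_0$, define $t_2$ by $\mu(t_2)=\delta_0$. Then $t_2-t_1=O(\log T)$.

*Step 1: comparison solutions.* Let $\bar\rho$ solve (1) with $\bar\rho(t_1)=\beta(t_1)+\varsigma\mu(t_1)\chi$. Let $\tilde\rho$ be the solution that at time $t_1$ equals $\rho$ on $x+B_{T^{1/4}}$ and equals $\bar\rho$ elsewhere. By Lemma 4 and the hypothesis,

$$\|\tilde\rho(t_1)-\bar\rho(t_1)\|\le2\kappa\mu(t_1).$$

Gronwall's inequality, applied to $\sup_ye^{-|y-x|_\infty}|\rho_y-\tilde\rho_y|$, bounds this quantity by $T^Ce^{-T^{1/4}}$ during any time $O(\log T)$ after $t_1$. So $\rho-\tilde\rho\to0$ on every fixed box around $x$ during that time.

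*Step 2: amplification.* Put $\bar w=\bar\rho-\beta$ and $\tilde w=\tilde\rho-\beta$. Both have norm at most $2\mu(t_1)$ at time $t_1$. While either has norm at most $3\mu$, its Duhamel term is bounded by

$$C\mu(t)\int_{t_1}^t\mu(s)\,ds\le C\mu(t)^2.$$

For small $\delta_0$, both norms therefore stay below $3\mu$ until $t_2$, and

$$\|\bar w(t_2)-\varsigma\delta_0\chi\|\le\delta_0/2.$$

Also $\|\mathcal N(\tilde w)-\mathcal N(\bar w)\|\le C\mu\|\tilde w-\bar w\|$, and $\int_{t_1}^{t_2}\mu\le C\delta_0$. Gronwall's inequality for $\|\tilde w-\bar w\|/\mu$ yields

$$\|\tilde\rho(t_2)-\bar\rho(t_2)\|\le C\kappa.\tag{C1}$$

*Step 3: saturation in Theorem 1.* The solution $\bar\rho$ takes a value $u$ where $\varsigma\chi=1$ and a value $v$ elsewhere. Transport conserves $u+v$, and $r\log T\to0$. So $(u+v)/2\to\beta_*$ at time $t_2$, while $n=(u-v)/2$ lies in $[\delta_0/2,3\delta_0/2]$. The limiting equation, with $r=0$, is

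$$\dot n=D(\beta_*^2-n^2)\,[h(\beta_*+n)-h(\beta_*-n)].$$

For $0<n<\beta_*<1/2$, convexity of $\operatorname{artanh}$ gives

$$\frac12\log\frac{h(\beta_*+n)}{h(\beta_*-n)}=(a-1)\operatorname{artanh}\frac n{\beta_*}-\operatorname{artanh}\frac n{1-\beta_*}\ge\Big(a-1-\frac{\beta_*}{1-\beta_*}\Big)\operatorname{artanh}\frac n{\beta_*}.$$

This is positive because $\beta_*<\beta_c$. Hence $n\to\beta_*$, uniformly over the stated initial values.

Take $\eta$ from Lemma 2 for the value $2\beta_*$. By continuous dependence, there is a fixed $t_3$ such that, for small $\varepsilon$, $\bar\rho(t_2+t_3)$ is within $\eta/3$ of the checkerboard $\beta_*(1+\varsigma\chi)$. By (C1), $\tilde\rho$ is then within $C\kappa e^{Ct_3}$ of $\bar\rho$. Choose $\kappa$ so that this is at most $\eta/3$.

By Step 1, $\rho$ is within $\eta$ of the checkerboard on $x+B_2$. Apply Lemma 2 at $x$ if $\varsigma\chi_x=1$, and at a neighbor of $x$ otherwise.

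*Step 4: saturation in Theorem 2.* Here $\bar\rho$ is uniform, and $\varsigma(\bar\rho(t_2)-A)\ge\delta_0/2$. After a fixed time it is as close as we wish to 1 if $\varsigma=1$, and to 0 if $\varsigma=-1$. Transfer this to $\rho$ on a fixed box as in Step 3, and apply Lemma 3 or Lemma 1. ∎

**Proof of Theorem 1 and Theorem 2(i).** The claim about $t_1$ is Lemma 4. By Lemma 5 and Skorokhod's theorem, we may couple so that $Y_{\ell z}\to\Phi(z)+b$ locally uniformly, almost surely. Since $T^{1/4}/\ell\to0$, Lemma 6 applies for small $\varepsilon$ at every site of $\ell K$, for any compact $K\subset\{\Phi+b\ne0\}$. This proves (3).

Now let $b\le0$. If $\Phi(0)+b<0$, the origin dies for small $\varepsilon$. Otherwise $\mathcal D$ is bounded, by (G1), and has a smooth boundary across which $\Phi+b$ changes sign, by (G5). Note that $C_0$ consists only of sites with $\chi_x=1$.

Fix a small $t>0$. The points of $\mathcal D$ at distance at least $t$ from its boundary form a connected compact set containing the origin. By (3), applied to a neighborhood of this set, $C_0$ contains every site with $\chi_x=1$ in its $\ell$-dilate.

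The points at distance between $t$ and $2t$ from $\mathcal D$ form a compact subset of $\{\Phi+b<0\}$. By (3), every site with $\chi_x=1$ in its dilate dies. So $C_0/\ell$ lies in the $t$-neighborhood of $\mathcal D$.

Letting $\varepsilon\to0$ and then $t\to0$, we find that $\nu|C_0|/\ell^2\to|\mathcal D|$. The same two inclusions show that the enclosed area divided by $\ell^2$ tends to $|\mathcal D^\bullet|$. Bounded convergence, followed by monotone convergence as $u\to0$, gives (4). ∎

## D. Exponential cutoff and percolation at fixed noise

We prove Theorem 2(ii) and (iii). Fix $b\ne0$, let $\varsigma$ be its sign, and put $\delta=|b|/4$. For a large integer $R$, let $L=R\lceil\ell\rceil$.

Call $i\in\mathbb Z^2$ *good* if the open annulus between $Li+B_L$ and $Li+\partial B_{2L}$ contains a nearest-neighbor circuit around its hole of the following kind. All its sites die if $b<0$, and all survive if $b>0$. Otherwise call $i$ *bad*.

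**Claim.** *For every $p>0$ there is $R$ such that, for small $\varepsilon$, any $n$ given indices are all bad with probability at most $p^n$.*

*Proof.* Let $Y^i$ be defined like $Y$, but using only the noise in $Li+B_{4L}$. Put $X_i=\max_{Li+B_{3L}}|Y-Y^i|$. Consider two events.

- $E_i$: the annulus contains a circuit on which $\varsigma Y^i\ge2\delta$, and $|Y^i_x-Y^i_y|\le\kappa\delta/2$ for all $x,y\in Li+B_{3L}$ with $|x-y|_\infty\le T^{1/4}$.
- $F_i$: $X_i\le\kappa\delta/4$.

By Lemma 6, $E_i\cap F_i$ implies that $i$ is good.

By (B1), on $Li+B_{3L}$ the field $Y-Y^i$ has variance at most $Ce^{-R}$ and increment variance at most $C|x-y|^2/\ell^2$. It is sub-Gaussian with the same bounds. Dudley's entropy bound gives

$$\mathbb EX_i\le Ce^{-R/3}.\tag{D1}$$

By (G2), (G3) and symmetry, a circuit on which $\varsigma(\Phi+b)>3\delta$ exists in the rescaled annulus with probability tending to 1 as $R\to\infty$. Lemma 5 and (D1) then give $\mathbb P(E_i^c)\le p_1$, for any prescribed $p_1>0$, once $R$ is large and $\varepsilon$ is small. The events $E_i$ are independent within each residue class of $i$ modulo 9. So $j$ given events $E_i$ all fail with probability at most $p_1^{j/81}$.

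For a set $\mathcal I$ of $j$ indices, $\sum_{i\in\mathcal I}X_i$ is a maximum of linear forms $\sum_yc_y\xi_y$, where

$$c_y=\sum_{i\in\mathcal I}\pm k_\varepsilon(x_i-y)\mathbf 1\{y\notin Li+B_{4L}\},\qquad x_i\in Li+B_{3L}.$$

By (B1), $\max|c_y|\le C/\ell$ and $\sum|c_y|\le Cj\ell e^{-R/2}$. Thus $\sum X_i$ is a convex function of the noise, with squared Euclidean Lipschitz constant at most $Cje^{-R/2}$.

A convex 1-Lipschitz function of independent bounded variables exceeds its mean by $t$ with probability at most $e^{-ct^2}$ [21]. With (D1), for large $R$ this gives

$$\mathbb P(F_i\text{ fails for all }i\in\mathcal I)\le\exp(-cje^{R/2}).$$

Among $n$ bad indices, at least half violate $E_i$ or at least half violate $F_i$. The probability is therefore at most $2^n[p_1^{n/162}+\exp(-cne^{R/2})]$, which proves the claim. ∎

Let $b<0$, and tile the plane by squares of side $L$ centered at the points $Li$. If $|C_0|\ge s\ell^2$ with $s\ge CR^2$, then $C_0$ fits in no square of side $4L$. Every tile it meets therefore has a bad index. These indices form a connected set that contains 0 and has at least $cs/R^2$ elements. There are at most $C^n$ connected sets of $n$ indices containing 0, so the claim with small $p$ proves (ii).

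Let $b>0$. The circuits of two adjacent good indices surround a common point, and neither can lie inside the other, so they intersect. By the claim and Peierls' argument, the good indices percolate with positive probability. An infinite cluster thus exists with positive probability, and almost surely by ergodicity of the noise. This proves (iii). ∎

## E. Tails of the limiting distributions

We prove Theorem 3, using the truncation and shift techniques of [13].

**Areas.** Put $\Theta(s)=\mathbb P(|\mathcal D|\ge s)$ at $b=0$. By (G1), $\Theta(s)\le Cs^{-c}$. Since $N_0(s)\le\Theta(s)/s$, the upper bound on $N_0$ follows.

Let $X$ be the area of the set of $z\in B_R$ that are connected in $\{\Phi>0\}$ to $z+\partial B_{4R}$. Set $X=0$ instead if there is no positive circuit in $B_{2R}\setminus B_R$. All points counted by $X$ lie in one component.

By (G3), $\mathbb EX\ge c_1R^2p$ for any $0<p\le\pi(4R)$. With $s=c_1R^2p/2$ we obtain

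$$s\le\mathbb E[X;\,X\ge s]\le4R^2\Theta(s),\qquad\text{hence}\qquad\Theta(c_1R^2p/2)\ge cp.\tag{E1}$$

A union bound over the starting points of a box crossing gives $\pi(R)\ge c/R$. So (E1) yields $\Theta(s)\ge c/s$. Since

$$\Theta(s)-\Theta(S)\le S\,N_0(s)\qquad\text{for }S>s,$$

taking $S$ to be a large power of $s$ gives $N_0(s)\ge s^{-C}$.

By (G4) and (E1), $\Theta(s)\ge s^{-1/5-o(1)}$ along a sequence. On the other hand, $\Theta(s)\le\sum_{j\ge0}2^{j+1}s\,N_0(2^js)$. Together these give the bound $-6/5$.

**Two approximations.** Write $\Phi=k*W$, where $W$ is white noise and $k(z)=\sqrt{2/\pi}\,e^{-|z|^2}$. For a large integer $R$, put $d=\log R$. Let $\Phi^d$ be obtained by smoothly truncating $k$ to $|z|\le d$. The difference $\Phi-\Phi^d$ and its derivatives up to order two have variance at most $e^{-cd^2}$. The Sobolev and Markov inequalities give

$$\mathbb P\Big(\sup_{B_{10R}}|\Phi-\Phi^d|>R^{-2}\Big)\le R^{-10}.\tag{E2}$$

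The function $Ck*\mathbf 1_{B_{11R}}$ is at least 1 on $B_{10R}$ and has Cameron–Martin norm $O(R)$. Hence, for monotone events $E$ determined by $B_{10R}$,

$$|\mathbb P(\Phi+t\in E)-\mathbb P(\Phi\in E)|\le C|t|R.\tag{E3}$$

**Enclosed areas: lower bound.** Consider the event that $\Phi+b$ has a positive circuit in $B_{2R}\setminus B_R$ and a negative circuit in $B_{4R}\setminus B_{3R}$. The restrictions of $\Phi^d$ to these two annuli are independent. By (G3), (E2) and (E3), the event has probability at least $c$ when $R$ is large and $|b|R$ is small.

On this event some component inside $B_{4R}$ encloses an area at least $4R^2$. By stationarity, the expected number of such components is at most $|B_{4R}|\,M_b(4R^2)$. Hence $M_b(4R^2)\ge c/R^2$. Since $M_b$ is nonincreasing, both lower bounds on $M$ follow.

**Enclosed areas: upper bound.** Let $\mathcal K$ be the number of distinct components of $\{\Phi>0\}$ that contain a left–right crossing of $Q=[0,R]\times[0,3R]$. Let $n-1$ be the largest number of zeros of $\Phi$ on a unit lattice edge in $B_{10R}$. By (G5), $\mathbb En^j\le C_jR^2$ for every $j$, so $\|n\|_{L^2}\le R^{o(1)}$. Counting positive arcs on the left side of $Q$ gives $\mathcal K\le CRn$.

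Choose one simple crossing in each of these components, and order the crossings from bottom to top. Suppose the $i$th and $j$th come within distance $3d$. The short segment joining them lies in $Q$ and meets every crossing in between.

Take a lattice square of side $Cd$ containing this segment. Each of these crossings leaves the square, and different crossings do so through different positive arcs of its boundary. Therefore $|j-i|\le Cdn$. It follows that at least $\mathcal K/(Cdn)$ of the crossings are mutually more than $3d$ apart.

Let $Z$ be the largest number of crossings of $Q$ in $\{\Phi^d>-R^{-2}\}$ that are mutually more than $3d$ apart. Outside the exceptional event in (E2), we have shown that $\mathcal K\le CdnZ$.

Such crossings are determined by the white noise in disjoint sets of unit cells. The van den Berg–Kesten–Reimer inequality bounds the probability that Borel events occur on disjoint sets of coordinates of a product space by the product of their probabilities [22]. We apply it after identifying the noise in each cell with a point of $[0,1]$ by a Borel isomorphism. By (G1), (E2) and (E3), one crossing has probability at most $1-c$. So $\mathbb P(Z\ge j)\le(1-c)^j$, and Cauchy–Schwarz gives

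$$\mathbb E\mathcal K\le Cd\,\|n\|_{L^2}\|Z\|_{L^2}+CR\,\|n\|_{L^2}R^{-5}\le R^{o(1)}.$$

Finally, take $R=\lfloor\sqrt s/4\rfloor$. A component enclosing an area at least $s$ cannot lie in $[0,3R]^2$. If it meets $[R,2R]^2$, it crosses one of four rectangles congruent to $Q$ in the short direction. By stationarity,

$$R^2M_0(s)\le4\,\mathbb E\mathcal K\le R^{o(1)}.$$

This is the remaining bound in (6). ∎
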